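\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathcal H^{N-1}}
\newcommand{\bb}{\mathfrak b}
\newcommand{\pp}{\mathsf p}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\fl}{fl}

\title{Optimal growth constants and free boundary regularity\\ for degenerate fully nonlinear dead-core problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
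Non-negative solutions of the degenerate or singular elliptic equation
\[
F(x,Du,D^2u)+|Du|^\gamma\langle\bb(x),Du\rangle=\lambda_0(x)u^\mu\chi_{\{u>0\}}
\]
are known to grow at most like $C|x-y|^\kappa$, $\kappa=\frac{\gamma+2}{\gamma+1-\mu}$, from a free boundary point $y$. For homogeneous operators with H\"older coefficients we find the best constant $C$, with a remainder of order $|x-y|^{\kappa+\alpha}$. At flat points we turn the bound into an exact expansion and prove that the free boundary is $C^{1,\alpha}$. For Lipschitz coefficients and boundary values $g+t$ we prove that, for almost every $t$, the free boundary has finite $\HH$ measure and $\HH$-almost all of its points are flat. These results require neither convexity nor differentiability of $F$.
\end{abstract}

\section{Introduction}

\subsection{Statement of main results}

Let $\Omega\subset\R^N$ be open, $N\ge2$, $\gamma>-1$ and $0\le\mu<\gamma+1$. We consider viscosity solutions $u\ge0$ of
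\begin{equation}\label{eq}
F(x,Du,D^2u)+|Du|^\gamma\langle\bb(x),Du\rangle=\lambda_0(x)u^\mu\chi_{\{u>0\}}\quad\text{in }\Omega,
\end{equation}
and we write
\[
\kappa=\frac{\gamma+2}{\gamma+1-\mu}>1,\qquad w=u^{1/\kappa},\qquad \Gamma=\Gamma(u)=\Omega\cap\partial\{u>0\}.
\]
The functions $\bb$, $\lambda_0$ and $F:\Omega\times(\R^N\setminus\{0\})\times\mathrm{Sym}(N)\to\R$ are continuous. Let $\PP^\pm$ be the Pucci operators with constants $0<\lambda\le\Lambda$, and fix $L\ge1$ and $\sigma\in(0,1]$. Our standing assumptions are the following.
\begin{enumerate}
\item[\bf(F1)] [{\bf Ellipticity}] $|\bb|\le L$, $L^{-1}\le\lambda_0\le L$, $F(x,p,0)=0$, and
\[
|p|^\gamma\PP^-(M-M')\le F(x,p,M)-F(x,p,M')\le|p|^\gamma\PP^+(M-M').
\]
\item[\bf(F2)] [{\bf Homogeneity}] $F(x,sp,tM)=s^\gamma tF(x,p,M)$ for $s,t>0$.
\item[\bf(F3)] [{\bf Continuity}] $|\lambda_0(x)-\lambda_0(y)|\le L|x-y|^\sigma$ and, for unit vectors $\nu,\nu'$,
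\[
|F(x,\nu,M)-F(y,\nu',M)|\le\big(L|x-y|^\sigma+L|\nu-\nu'|\big)\|M\|.
\]
\end{enumerate}
Examples are $|Du|^\gamma$ times a linear, Pucci, Bellman or Isaacs operator with H\"older coefficients, and $|Du|^\gamma$ times the normalized $\pp$-Laplacian. The latter family contains $\Delta_\pp$ for every $1<\pp<\infty$. A constant is \emph{universal} if it depends only on $N,\lambda,\Lambda,\gamma,\mu,L,\sigma$.

Da Silva, Leit\~ao and Ricarte \cite[Theorem 1.2]{DLR} proved that
\begin{equation}\label{old}
u(x)\le C\max\{1,\|u\|_{L^\infty(\Omega)}\}\,|x-y|^\kappa\qquad\text{for $x$ near }y\in\Gamma .
\end{equation}
The exponent cannot be raised. Our purpose is to determine the constant, and then the exact leading term of $u$. Put
\[
H(x,p)=\left(\frac{(\kappa-1)\kappa^{\gamma+1}F(x,p,p\otimes p)}{\lambda_0(x)}\right)^{\frac1{\gamma+2}},\qquad
\Theta(x)=\left(\frac{\lambda_0(x)}{\lambda(\kappa-1)\kappa^{\gamma+1}}\right)^{\frac1{\gamma+1-\mu}}.
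\]
The function $(p\cdot x)_+^\kappa$, $p\neq0$, solves the driftless equation frozen at $y$ exactly when $H(y,p)=1$. Set $H_*=H$ if $F$ is concave in $M$, and $H_*(x,p)=\Theta(x)^{-1/\kappa}|p|$ otherwise. In both cases $H_*\le H$ and
\[
h_y(z):=\max\{p\cdot z:\ H_*(y,p)\le1\}\le\Theta(y)^{1/\kappa}|z|.
\]

\begin{theorem}[{\bf Growth with the optimal constant}]\label{T1}
There are universal $c,C,\alpha>0$ such that the following holds for every solution of \eqref{eq} and every ball $B_R(y)\subset\Omega$ with $R\le1$.
\begin{enumerate}
\item[\rm(a)] Under {\rm(F1)} alone, $\sup_{B_{R/2}(y)}u\le C\,(u(y)+R^\kappa)$.
\item[\rm(b)] If $r>0$ and $w(y)\le r\le cR$, then
\[
w(x)-w(x')\le\big(1+C(r/R)^\alpha\big)\,h_y(x-x')\qquad\text{for }x,x'\in\overline B_r(y).
\]
In particular, if $y\in\Gamma$ and $|z|\le cR$, then
\begin{equation}\label{sharp}
u(y+z)\le h_y(z)^\kappa+CR^{-\alpha}|z|^{\kappa+\alpha}\le\Theta(y)|z|^\kappa+CR^{-\alpha}|z|^{\kappa+\alpha}.
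\end{equation}
\end{enumerate}
\end{theorem}

Part (a) removes $\|u\|_{L^\infty}$ from \eqref{old}. The constant $\Theta$ in \eqref{sharp} is optimal in our class, since it is attained by the half-space solutions for $F=\lambda|p|^\gamma\tr M$. For each concave operator with constant coefficients, half-space solutions attain $h_y(z)^\kappa$ in every direction $z$.

Next we measure the distance to the half-space solutions by
\[
\fl(y,r)=\min_{H(y,p)=1}\ \frac1r\sup_{x\in B_r(y)}\big|w(x)-(p\cdot(x-y))_+\big| .
\]

\begin{theorem}[{\bf Exact expansion at flat points}]\label{T2}
There are universal $\eps_0,r_0,c,C,\alpha>0$ with the following property. Let $u$ solve \eqref{eq}, let $B_r(y_0)\subset\Omega$ with $r\le r_0$, and suppose $\fl(y_0,r)\le\eps_0$. Then for each $y\in\Gamma\cap B_{r/2}(y_0)$ there is $p_y$ with $H(y,p_y)=1$ such that
\[
\big|u(x)-(p_y\cdot(x-y))_+^\kappa\big|\le Cr^{-\alpha}|x-y|^{\kappa+\alpha}\quad\text{in }B_{r/2}(y),
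\]
and $\Gamma\cap B_{cr}(y)$ is a $C^{1,\alpha}$ graph with normal $p_y/|p_y|$ at $y$.
\end{theorem}

We call $y\in\Gamma$ \emph{regular} if it lies in such a ball $B_{r/2}(y_0)$. The other points form the relatively closed \emph{singular set} $\Sigma(u)$. The last two theorems make no flatness assumption. The first one applies, for instance, to $|Du|^\gamma\Delta u$, $|Du|^\gamma\PP^-(D^2u)$ and $\Delta_\pp u$.

\begin{theorem}[{\bf Concave isotropic operators}]\label{T3}
Suppose that $F=F(p,M)$ is concave in $M$ and that $F(Op,OMO^T)=F(p,M)$ for all orthogonal $O$. Then, for every solution of \eqref{eq}, $\Gamma$ has locally finite $\HH$ measure. A point $y\in\Gamma$ is regular whenever
\[
\liminf_{r\to0}r^{-N}\big|\{u>0\}\cap\Pi\cap B_r(y)\big|=0
\]
for some half-space $\Pi$ with $y\in\partial\Pi$. At $\HH$-almost every singular point, $\{u=0\}$ has density zero.
\end{theorem}

\begin{theorem}[{\bf Generic regularity}]\label{T4}
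Let $F$ be any operator satisfying {\rm(F1)--(F3)} with $\sigma=1$, and let $\bb$ be Lipschitz. Let $\Omega$ be a bounded $C^2$ domain and $0\le g\in C^2(\overline\Omega)$. For $t>0$ let $u_t\in C(\overline\Omega)$ solve \eqref{eq} with $u_t=g+t$ on $\partial\Omega$. Then, for almost every $t>0$,
\[
\HH(\Gamma(u_t))<\infty\qquad\text{and}\qquad\HH(\Sigma(u_t))=0 .
\]
Thus, outside a closed $\HH$-null set, $\Gamma(u_t)$ is a $C^{1,\alpha}$ hypersurface along which the expansion of Theorem \ref{T2} holds.
\end{theorem}

\subsection{Motivation and first insights}

In a catalytic reaction $u$ is the concentration of the reactant, and $\{u=0\}$ is the \emph{dead core}, where the reaction has stopped. Estimate \eqref{old} and non-degeneracy show that the boundary of this region is porous \cite{DLR}. They do not show that it is a surface, or even that its dimension is $N-1$.

The usual approach to these questions relies on a monotonicity formula, or on differentiating the equation twice to prove that blow-ups are convex. Neither tool is available for \eqref{eq} in general. We use instead the comparison of solutions with translates of solutions. This gives Theorem \ref{T1}(b). It also shows that the value of $t$ at which a point leaves the dead core of $u_t$ is a Lipschitz function of the point. The main step in Theorem \ref{T4} is to find half-space solutions near the points where this function has a non-zero differential (Lemma \ref{rigid}).

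An individual free boundary may have no regular point at all. For a suitable $a>0$, the function $(a|x_N|)^\kappa$ solves $|Du|^\gamma\Delta u=u^\mu\chi_{\{u>0\}}$, and $\Sigma=\Gamma=\{x_N=0\}$.

\subsection{An overview of the results and their relation to earlier work}

Teixeira \cite{Te} proved \eqref{old} for uniformly elliptic operators. Besides \cite{DLR}, there are versions for non-homogeneous degeneracies \cite{DR}, for quasilinear operators in non-divergence form \cite{ADS} and for two-phase problems \cite{BDHS}. These works concern the order of growth. For $\gamma=0$, estimates like Theorem \ref{T1}(a) are due to Alt and Phillips \cite{AP} and Wu and Yu \cite{WY}. The substitution $w=u^{1/\kappa}$ and the sharp gradient bound for the Laplacian go back to \cite{AP}.

Four earlier results on the free boundary are closest to ours.
\begin{itemize}
\item Wu and Yu \cite{WY} proved $C^1$ regularity of the regular part for $F(D^2u)=u^\mu$ with $F$ convex.
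\item De Silva and Savin \cite{DS} treated $\Delta w=h(Dw)/w$ with $h\in C^1$. They proved that flat free boundaries are $C^{1,\alpha}$. Under a convexity hypothesis they also obtained a sharp gradient bound with a rate, and finite $\HH$ measure. Their paper is the model for Theorems \ref{T1}(b) and \ref{T3}.
\item Andersson \cite{An} studied almost everywhere regularity for the $\pp$-obstacle problem, $\pp>2$. Measure estimates for operators of $\pp$-Laplace type appear in \cite{CLRT,DSa}.
\item Zahl \cite{Za} proved that flat free boundaries of $F(D^2u)=u^\mu\chi_{\{u>0\}}$, $-1/3<\mu<1$, are smooth when $F$ is smooth and uniformly elliptic, without convexity. He leaves open the non-smooth $1$-homogeneous operators, including $\PP^-$, and the study of the singular set.
\end{itemize}
For $0\le\mu<1$, Theorem \ref{T2} settles the $1$-homogeneous case at the $C^{1,\alpha}$ level. It also allows degenerate and singular operators and variable coefficients. Theorem \ref{T4} addresses the singular set. As far as we know, it is new already for the obstacle problem $F(D^2u)=\chi_{\{u>0\}}$ with an Isaacs operator.

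Our hypotheses (F2) and (F3) are stronger than those needed for \eqref{old}. We use them to identify the limiting profiles and to obtain a rate. We do not determine the best constant for an individual non-concave operator, and Theorem \ref{T4} says nothing about a prescribed value of $t$.

Several ideas are borrowed. The two-point estimates follow Ishii and Lions \cite{IL}, and vanishing gradients are handled as in Birindelli and Demengel \cite{BD}. The linearization follows \cite{De,DS}, in the multi-scale form of \cite{CRS}. Barriers that are singular on the limiting boundary also appear in \cite{Za}. Combining sup-convolutions with the Harnack inequality is Caffarelli's idea \cite{Ca}. Monotone families were used for generic regularity, in the case of the Laplacian, by Monneau \cite{Mo} and in \cite{FRS,FY}.

Section \ref{S2} collects the tools, and Section \ref{S3} deals with non-degeneracy and barriers. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S4}, Theorem \ref{T3} in Section \ref{S5}, and Theorem \ref{T4} in Section \ref{S6}.

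\section{Background results}\label{S2}

We use the notion of solution of \cite{BD,DLR}.

\begin{definition}[{\bf Viscosity solutions}]
A continuous $u\ge0$ solves \eqref{eq} if the usual viscosity inequalities hold for all $C^2$ test functions with non-zero gradient at the contact point, and $u$ is not a positive constant on any ball.
\end{definition}

Write $\hat p=p/|p|$, $\ell=\kappa^{-\gamma-1}\lambda_0$ and
\[
\E(x,p,Z)=F\big(x,\hat p,Z+(\kappa-1)p\otimes p\big)-\ell(x)|p|^{-\gamma}.
\]
Since $(\kappa-1)\gamma+\kappa-2=\kappa\mu$, condition (F2) gives
\begin{equation}\label{weq}
\G[w]:=\E(x,Dw,wD^2w)+w\langle\bb,Dw\rangle=0\quad\text{in }\{w>0\},
\end{equation}
again for test functions with non-zero gradient. We also refer to $w$ as a solution. The operator $\E$ is $(\lambda,\Lambda)$-elliptic in $Z$, and
\begin{equation}\label{E0}
\E(x,p,0)=\ell(x)|p|^{-\gamma}\big(H(x,p)^{\gamma+2}-1\big).
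\end{equation}
Both $H$ and $H_*$ are positively $1$-homogeneous and Lipschitz in $p$, comparable to $|p|$, and H\"older in $x$. For $t\ge0$,
\begin{equation}\label{gain}
F\big(x,\hat p,M+t(\kappa-1)p\otimes p\big)\ge F(x,\hat p,M)+t\,\ell(x)|p|^{-\gamma}H_*(x,p)^{\gamma+2}.
\end{equation}
This follows from superadditivity if $F$ is concave, and from (F1) otherwise.

For $r\le1$, the \emph{rescaling} $r^{-1}w(y+rx)$ solves an equation satisfying the same hypotheses. We say that the coefficients are \emph{$\eta$-frozen} if $|\bb|\le\eta$ and (F3) holds with $\eta|x-y|^\sigma$ in place of $L|x-y|^\sigma$. Rescaling by $r$ makes them $Lr^\sigma$-frozen.

\begin{theorem}[{\bf Imbert--Silvestre, \cite[Theorems 1.1 and 1.3]{IS}}]\label{IS}
Let $v\in C(\overline B_1)$ satisfy $\PP^-(D^2v)\le K|Dv|$ and $\PP^+(D^2v)\ge-K|Dv|$ in the viscosity sense wherever $|Dv|\ge\vartheta>0$. Then $\|v\|_{C^\beta(B_{1/2})}\le C(\|v\|_{L^\infty}+\vartheta)$. If $v\ge0$, then $\sup_{B_{1/2}}v\le C(\inf_{B_{1/2}}v+\vartheta)$. Here $C,\beta>0$ depend only on $N,\lambda,\Lambda,K$.
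\end{theorem}

We also need an estimate for inequalities that hold only where the gradient is not too large.

\begin{lemma}[{\bf Weak Harnack inequality}]\label{WH}
Let $K\ge1$, $P>0$ and $f_0\ge0$. Let $V$ be $KP$-Lipschitz in $\overline B_2$, with $0\le V\le P/4$. Suppose that $\PP^-(D^2\varphi)\le K(|D\varphi|+V)+f_0$ at every point where a test function $\varphi$ touches $V$ from below and $|D\varphi|\le P$. Then
\[
\|V\|_{L^{\eps_*}(B_1)}\le C\big(\inf_{B_1}V+f_0\big),
\]
with $C,\eps_*>0$ depending only on $N,\lambda,\Lambda,K$.
\end{lemma}

\begin{proof}
Let $\tilde V(x)=\min_{y\in\overline B_2}\{V(y)+P|x-y|\}$, so that $V/K\le\tilde V\le V$. For $x\in B_{3/2}$, a minimizer $y$ satisfies $|x-y|\le1/4$ and $V(y)\le\tilde V(x)$. A function touching $\tilde V$ from below at $x$ has gradient of length at most $P$, and a translate of it touches $V$ from below at $y$. Hence $\PP^-(D^2\tilde V)\le K(|D\tilde V|+\tilde V)+f_0$ in $B_{3/2}$, with no restriction on the gradient. The usual weak Harnack inequality \cite{CC,KS} applies to $\tilde V$. (The zero-order term becomes a gradient term for $e^{x_{N+1}}\tilde V(x)$.)
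\end{proof}

We use the theorem on sums \cite[Theorem 3.2]{CIL} in the following form. Suppose that $v(x)-\tilde v(y)-\varphi(x,y)$ has a local maximum at $(x,y)$, and let $\iota>0$. Then there are $(D_x\varphi,X)\in\overline J^{2,+}v(x)$ and $(-D_y\varphi,Y)\in\overline J^{2,-}\tilde v(y)$ with $\operatorname{diag}(X,-Y)\le D^2\varphi+\iota(D^2\varphi)^2$. Taking $\iota$ small leads to inequalities of the form
\begin{equation}\label{XY}
\langle X\xi,\xi\rangle-\langle Y\xi',\xi'\rangle\le A|\xi-\xi'|^2+B\big(|\xi|^2+|\xi'|^2\big),
\end{equation}
with $B=0$ if $\varphi$ depends only on $x-y$.

\begin{lemma}[{\bf Matrix estimates}]\label{mat}
{\rm(i)} Suppose that \eqref{XY} holds with $B=0$ whenever $\xi-\xi'$ lies in a subspace $\Pi$. Then $X\le Y$, and $|Y\zeta|\le\|X-Y\|/\tau+A\tau$ for all unit $\zeta\in\Pi$ and $0<\tau\le1$.

{\rm(ii)} Suppose that \eqref{XY} holds for all $\xi,\xi'$. Let $F_1,F_2$ be $(\lambda,\Lambda)$-elliptic, with $|F_1(M)-F_2(M)|\le\theta\|M\|$ and $0<\theta\le\lambda/2$. Then, for every symmetric $Q$,
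\[
F_1(X+Q)-F_2(Y+Q)\le-\tfrac\lambda2\|X-Y\|+C(A\theta^2+B)+\theta\|Q\|.
\]
\end{lemma}

\begin{proof}
(i) The choice $\xi'=\xi$ gives $X\le Y$. The choice $\xi=-Y\zeta/|Y\zeta|$, $\xi'=\xi+\tau\zeta$ gives $(2\tau-\tau^2)|Y\zeta|\le\|X-Y\|+A\tau^2$.

(ii) If $B=0$, the left side is at most $-\lambda\|X-Y\|+\theta\|Y\|+\theta\|Q\|$, and we use (i) with $\tau=2\theta/\lambda$. In general, apply this to $X-BI$ and $Y+BI$.
\end{proof}

\section{Non-degeneracy and barriers}\label{S3}

Throughout the paper $d=\kappa+2$, so that $d>3$ and $d(\gamma+1)>\gamma+2$.

\begin{lemma}\label{touch}
If $u(x_0)>0$, there is no $K>0$ such that $u\le u(x_0)+K|x-x_0|^d$ near $x_0$. The same is true for $w$. In particular, $u$ has no positive local maximum.
\end{lemma}

\begin{proof}
It suffices to treat $u$. Suppose that $K$ exists. For $y$ near $x_0$, let $x_y$ maximize $u-2K|\cdot-y|^d$ on a small fixed closed ball about $x_0$. Then $x_y\to x_0$ as $y\to x_0$. If $x_y\ne y$, the equation gives $u(x_y)^\mu\le C(K)|x_y-y|^{d(\gamma+1)-\gamma-2}$, which is false for $y$ close to $x_0$. So $x_y=y$, and $u(x)-u(y)\le2K|x-y|^d$ for all $x,y$ near $x_0$. Hence $u$ is a positive constant near $x_0$, which is excluded.
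\end{proof}

The next lemma is \cite[Theorem 1.1]{DLR}. We include a short proof.

\begin{lemma}[{\bf Non-degeneracy}]\label{ND}
If $x_0\in\overline{\{u>0\}}$, $\overline B_r(x_0)\subset\Omega$ and $r\le1$, then $\max_{\partial B_r(x_0)}w\ge cr$.
\end{lemma}

\begin{proof}
We may assume $u(x_0)>0$. For a small universal $c$, the function $\Xi_y=(c|x-y|)^\kappa$ is a strict supersolution where $0<|x-y|\le2$. Suppose $u<\Xi_{x_0}$ on $\partial B_r(x_0)$. For $y$ near $x_0$, the function $u-\Xi_y$ then has a positive interior maximum in $B_r(x_0)$, which can only be at $y$. Since $\kappa>1$, $u$ is again constant near $x_0$, a contradiction.
\end{proof}

In particular, if $w\le\eps$ in a ball of radius $C\eps\le1$, then $w$ vanishes near its center.

\begin{lemma}[{\bf Barriers}]\label{bar}
Let $U\Subset\Omega$ be open and let $\phi\in C^2(\overline U)$ with $D\phi\ne0$.
\begin{enumerate}
\item[\rm(i)] If $\G[\phi]>0$ in $\{\phi>0\}$ and $\phi_+\le w$ on $\partial U$, then $\phi_+\le w$ in $U$.
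\item[\rm(ii)] If $\G[\phi]<0$ in $\{\phi>0\}$ and $w\le\phi_+$ on $\partial U$, then $w\le\phi_+$ in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
The right side of \eqref{eq} is non-decreasing in $u$. In case (i), this excludes a positive interior maximum of $\phi_+^\kappa-u$. In case (ii), it shows that a positive maximum of $u-\phi_+^\kappa$ can occur only at a point $x_0$ with $\phi(x_0)\le0$. Then $u\le u(x_0)+\phi_+^\kappa$. By Lemma \ref{touch}, $u<u(x_0)$ in $\{\phi<0\}$, so $\phi(x_0)=0$.

Take a ball $B=B_\rho(z)\subset\{\phi<0\}$ with $x_0\in\partial B$, and put $\psi=\delta(e^{-K\rho^2}-e^{-K|x-z|^2})$. For $K$ large, $\PP^+(D^2\psi)+L|D\psi|<0$ where $\rho/2\le|x-z|\le2\rho$. For $\delta$ small it follows that $u\le u(x_0)+\psi$ in $B\setminus B_{\rho/2}(z)$, where $\psi<0$. Outside $B$ and near $x_0$ we have $\phi_+^\kappa\le C\dist(\cdot,B)^\kappa\le\psi/2$. Thus $u(x_0)+\psi/2$ touches $u$ from above at $x_0$, contradicting the equation.
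\end{proof}

\begin{corollary}\label{FBC}
If $w(y)=0$ and $w(x)\ge q\cdot(x-y)+o(|x-y|)$, then $H(y,q)\le1$.
\end{corollary}

\begin{proof}
Otherwise let $\phi=q\cdot(x-y)+\delta(r-2|x-y|^2/r)$, with $\delta$ and then $r$ small. By \eqref{E0}, Lemma \ref{bar}(i) applies in $B_r(y)$ and gives $w(y)\ge\delta r$.
\end{proof}

\section{Improved regularity estimates}\label{S4}

\subsection{Universal bounds for $u^{1/\kappa}$}

\begin{proof}[{\bf Proof of Theorem \ref{T1}(a)}]
Rescale so that $B_R(y)=B_1$, and let $S(\rho)=\sup_{B_\rho}u$. Fix $\frac12\le\rho<\rho'\le\frac34$ and put $\vartheta=1+S(\rho')^{\mu/(\gamma+1)}$. In $B_{\rho'}$ we have $u^\mu|p|^{-\gamma}\le|p|$ whenever $|p|\ge\vartheta$. So Theorem \ref{IS} applies, with $K=2L$, in every ball contained in $B_{\rho'}$. The origin can be joined to any point of $B_\rho$ by a Harnack chain of at most $C|\log(\rho'-\rho)|$ such balls. Since $\mu<\gamma+1$, Young's inequality gives
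\[
S(\rho)\le C(\rho'-\rho)^{-C}\big(u(0)+\vartheta\big)\le\tfrac12S(\rho')+C'(\rho'-\rho)^{-C'}\big(u(0)+1\big).
\]
The standard absorption lemma \cite[Lemma 6.1]{Gi} yields $S(1/2)\le C(u(0)+1)$.
\end{proof}

\begin{lemma}\label{lip}
Let $v\in C(\overline B_1)$ satisfy $|v|\le S$, and $|F(x,\widehat{Dv},D^2v)|\le S|Dv|$ in the viscosity sense wherever $|Dv|\ge1$. Then $v$ is $C(S)$-Lipschitz in $B_{1/4}$.
\end{lemma}

\begin{proof}
By Theorem \ref{IS}, $\|v\|_{C^\beta(B_{1/2})}\le C$ for some $\beta\le\sigma$. Let $\phi(s)=s-\frac14s^{1+\beta/2}$ and $x_0\in B_{1/4}$. It suffices to show that, for $K$ large,
\[
v(x)-v(y)-K\phi(|x-y|)-128S|x-x_0|^2\le0\quad\text{on }\overline B_{1/2}\times\overline B_{1/2}.
\]
At a positive maximum we have $0<s:=|x-y|\le4S/K$ and $|x-x_0|\le\min\{1/8,Cs^{\beta/2}\}$, so the maximum is interior. The gradients $p,q$ at $x,y$ have length comparable to $K$, and $|p-q|\le Cs^{\beta/2}$. Inequality \eqref{XY} holds with $A=2K/s$ and $B=C$. Testing the theorem on sums with the vector $(x-y,y-x)$ gives $\|X-Y\|\ge cKs^{\beta/2-1}-C$. Lemma \ref{mat}(ii), with $\theta=Cs^{\beta/2}$, now gives
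\[
-CK\le F(x,\hat p,X)-F(y,\hat q,Y)\le-cKs^{\beta/2-1}+CKs^{\beta-1}+C.
\]
This is false for $K$ large, because $s$ is then small.
\end{proof}

\begin{corollary}\label{wlip}
If $w(x)\le S\min\{1,\dist(x,\partial\Omega)\}$, then the pointwise Lipschitz constant of $w$ at $x$ is at most $C(S)$.
\end{corollary}

\begin{proof}
If $w(x)=0$, use Theorem \ref{T1}(a). Otherwise rescale about $x$ by $r=w(x)/(4S)$. The rescaled $u$ equals $(4S)^\kappa$ at the origin, and is at most $C(S)$ in $B_2$ by Theorem \ref{T1}(a). Apply Lemma \ref{lip} to it.
\end{proof}

\subsection{An iteration on the Lipschitz constant}

\begin{lemma}[{\bf Improvement of the Lipschitz constant}]\label{imp}
Given $m_0>0$, there is $\eps\in(0,1)$ with the following property. Let $0<m\le m_0$, and let $w$ be a solution in $B_2$ with $w(0)\le1$ and $\eps^2m$-frozen coefficients. If
\begin{equation}\label{excess}
w(x)-w(y)\le(1+m)\,h_0(x-y)
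\end{equation}
for $x,y\in\overline B_1$, then \eqref{excess} holds in $\overline B_{1/4}$ with $(1-\eps)m$ in place of $m$.
\end{lemma}

\begin{proof}
Write $h=h_0$, $\delta=\eps m$ and $\eta=\eps\delta$. Constants may depend on $m_0$, but not on $m$ or $\eps$. Mollify $h$ at scale $c\delta$, restrict to the unit sphere and extend homogeneously. This gives a $1$-homogeneous $\bar h$, smooth away from $0$, with
\[
h\le\bar h\le\Big(1+\frac\delta{1+m_0}\Big)h,\qquad|D\bar h|\le C,\qquad\|D^2\bar h(z)\|\le\frac C{\delta|z|}.
\]
Fix $c_1>0$ such that $c_1|z|^{1+\sigma}\le h(z)$ for $|z|\le2$, and let
\[
\varphi(x,y)=\big(1+m-4\delta+5\delta(|x|^2+|y|^2)\big)\,\bar h(x-y)-c_1\delta|x-y|^{1+\sigma}.
\]
For $x,y\in\overline B_{1/4}$ we have $\varphi\le(1+m-\delta)h(x-y)$. So it suffices to exclude a positive maximum of $w(x)-w(y)-\varphi(x,y)$ on $\overline B_1\times\overline B_1$.

Let $(x,y)$ be such a maximum. It is interior, since $\varphi\ge(1+m)h(x-y)$ when $|x|=1$ or $|y|=1$. Put $z=x-y$, $s=|z|>0$, $p=D_x\varphi$, $q=-D_y\varphi$, $w_1=w(x)$ and $w_2=w(y)$. Then
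\[
cs\le w_1-w_2\le w_1\le C,\qquad|p-q|\le C\delta s,\qquad|q|\le C.
\]
Euler's identity for $\bar h$ gives $q\cdot z\ge(1+m-C\delta)h(z)$. Since $q\cdot z\le H_*(0,q)h(z)$, we get, for $\eps$ small,
\begin{equation}\label{outside}
H(y,q)\ge H_*(y,q)\ge1+m/2 .
\end{equation}
Hence $|p|,|q|\ge c$, and $w_2>0$ by Corollary \ref{FBC}.

The mixed terms in $D^2\varphi$ are at most $C\delta|\xi-\xi'|(|\xi|+|\xi'|)$. Therefore \eqref{XY} holds with $A=C/(\delta s)$ and $B=C\delta s$. As $\bar h$ is linear on rays, the second derivative of $\varphi$ in the direction $(\hat z,-\hat z)$ is at most $-c\delta s^{\sigma-1}+C\delta s$. Thus
\[
\|X-Y\|\ge c\delta s^{\sigma-1}-C\delta s.
\]

Let $Q=(\kappa-1)q\otimes q/w_1$, $\Xi=\ell(y)|q|^{-\gamma}$ and $\theta=\eta s^\sigma+C\delta s$. The subsolution inequality at $x$, divided by $w_1$, gives
\[
F(x,\hat p,X+Q)\ge\frac\Xi{w_1}-\frac{C\theta}{w_1}-C\eta.
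\]
The supersolution inequality at $y$, together with \eqref{gain} and \eqref{outside}, gives
\[
F(y,\hat q,Y+Q)\le\frac\Xi{w_2}-\Big(\frac1{w_2}-\frac1{w_1}\Big)\Xi\,H_*(y,q)^{\gamma+2}+C\eta\le\frac\Xi{w_1}-\frac{cms}{w_1^2}+C\eta.
\]
Subtract and apply Lemma \ref{mat}(ii). Using $cs\le w_1\le C$, we obtain
\[
\frac{cms}{w_1^2}+c\delta s^{\sigma-1}\le\frac{C\delta s}{w_1^2}+C\Big(\eta+\frac{\eta^2}\delta\Big)s^{\sigma-1}.
\]
Since $\delta=\eps m$ and $\eta=\eps\delta$, this is false for $\eps$ small.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T1}(b)}]
By part (a) and Corollary \ref{wlip}, $w$ is $C$-Lipschitz in $B_{R/2}(y)$. So $w(x)-w(x')\le(1+m_0)h_y(x-x')$ there, with $m_0$ universal. Take $\eps$ from Lemma \ref{imp}. Choose $\alpha\in(0,\sigma]$ with $4^{-\alpha}\ge1-\eps$, and $c\le1/4$ with $Lc^\sigma\le\eps^2m_0$. Put $r_j=4^{-j}cR$ and $m_j=4^{-j\alpha}m_0$, so that $Lr_j^\sigma\le\eps^2m_j$. As long as $r_j\ge w(y)$, the rescaled lemma passes from the factor $1+m_j$ in $\overline B_{r_j}(y)$ to the factor $1+m_{j+1}$ in $\overline B_{r_{j+1}}(y)$. It remains to choose $j$ with $r_{j+1}<r\le r_j$.
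\end{proof}

\subsection{Flat points: Proof of Theorem \ref{T2}}

Since $F$ is not differentiable, small perturbations of a half-space solution obey an equation that is still nonlinear. Homogeneity, however, makes that equation linear in the normal variable. Write $x=(x',x_N)$, $E=e_N\otimes e_N$ and
\[
\varsigma=(\kappa-1)(\gamma+2)=\kappa(1+\mu)>1.
\]

\begin{lemma}[{\bf Liouville property}]\label{Liou}
Let $\LL(q,Z)$ be $(\lambda,\Lambda)$-elliptic in $Z$ and $K$-Lipschitz in $q$, with $\LL(0,0)=0$. Suppose that, for some $f\in[\lambda,\Lambda]$,
\begin{equation}\label{str}
\LL(q+te_N,Z+t'E)=\LL(q,Z)+f(\varsigma t+t')\qquad(t,t'\in\R).
\end{equation}
There is $\beta>0$, depending only on $K$ and universal constants, such that every viscosity solution of $\LL(Dv,x_ND^2v)=0$ in $\{x_N>0\}$ with $|v|\le C(1+|x|)^{1+\alpha}$, $0<\alpha<\beta$, is affine.
\end{lemma}

\begin{proof}
Let $V=v_1-v_2$ be a difference of solutions, bounded on bounded sets, and let $\psi(x_N)$ be smooth. By \eqref{str}, $v_1+\psi$ solves the equation with right side $f(x_N\psi''+\varsigma\psi')$. Hence $W=V+\psi$ satisfies
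\begin{equation}\label{diff}
x_N\PP^-(D^2W)-K|DW|\le f(x_N\psi''+\varsigma\psi')
\end{equation}
in the viscosity sense. This follows from the usual doubling with $\frac j2|x-y|^2$, because \eqref{XY} gives $x_NX-y_NY\le Cj(\sqrt{x_N}-\sqrt{y_N})^2I$, and the right side tends to $0$. The same inequality holds for $-V$.

Suppose $0\le V\le1$ in $B_2^+$. Let $K_1$ be large and $\delta=1/(4K_1)$. After replacing $V$ by $1-V$ if necessary, the interior Harnack inequality gives $V\ge c_1>0$ on $\{|x'|\le\frac12,\ \delta\le x_N\le\frac12\}$. For $\tau>0$ consider
\[
V/c_1-K_1x_N+\tau x_N^{1-\varsigma}+4|x'|^2\quad\text{on }\{|x'|\le\tfrac12,\ 0<x_N\le\delta\}.
\]
This function attains its minimum, since $\varsigma>1$. At an interior minimum, \eqref{diff} gives $-C\le-f\varsigma K_1$, which is false for $K_1$ large. So the minimum lies on the top or on the side, and is at least $3/4$. Letting $\tau\to0$, we find $V\ge c_1/2$ in $B_{1/4}^+$.

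This decay of oscillation and the interior H\"older estimate give, by scaling,
\begin{equation}\label{hol}
[V]_{C^\beta(B_R^+)}\le CR^{-\beta}\sup_{B_{2R}^+}|V|.
\end{equation}
Estimate \eqref{hol} applies to $v$, and to $v(\cdot+z)-v$ when $z_N=0$. The finite iteration on difference quotients in \cite[Lemma 5.6 and Corollary 5.7]{CC} gives $|v(\cdot+z)-v|\le C|z|R^\alpha$ in $B_R^+$ for $R$ large. Letting $R\to\infty$ in \eqref{hol} shows that $v(\cdot+z)-v$ is constant.

Thus $v=q\cdot x+\psi(x_N)$ with $q_N=0$, and $f(x_N\psi''+\varsigma\psi')=-\LL(q,0)$. So $\psi$ is an affine function plus a multiple of $x_N^{1-\varsigma}$. The multiple vanishes because $\psi$ is bounded near $0$.
\end{proof}

\begin{lemma}[{\bf Improvement of flatness}]\label{flat}
There are universal $\alpha\in(0,\sigma/2]$, $J\in\mathbb N$ and $\eps_1>0$ with the following property. Let $0<\eps\le\eps_1$, and let $w$ be a solution in $B_{2^J}$ with $\eps^2$-frozen coefficients and $0\in\Gamma$. If $\fl(0,2^j)\le2^{j\alpha}\eps$ for $0\le j\le J$, then $\fl(0,1/2)\le2^{-\alpha}\eps$.
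\end{lemma}

\begin{proof}
Fix $\alpha\le\sigma/2$ below the exponent $\beta$ of Lemma \ref{Liou}, for the universal $K$ of Step 2. Suppose there are counterexamples $w_k$, with operators $\E_k$, $J=k$ and $\eps_k\to0$. After a rotation, the optimal vector at scale $1$ is $p_k=a_ke_N$, and we may assume $a_k\to a>0$. The optimal vectors at scales $2^j$ and $2^{j+1}$ differ by at most $C2^{j\alpha}\eps_k$. Hence
\begin{equation}\label{grow}
|w_k-(p_k\cdot x)_+|\le C\eps_k(1+|x|)^{1+\alpha}\quad\text{in }B_{2^k}.
\end{equation}
By Lemma \ref{ND}, also
\begin{equation}\label{trap}
(p_k\cdot x-C\eps_k)_+\le w_k\le(p_k\cdot x+C\eps_k)_+\quad\text{in }B_2.
\end{equation}

\emph{Step 1: compactness.} Let $v_k=(w_k-p_k\cdot x)/\eps_k$ and $U\Subset\{x_N>0\}$. In this step constants depend on $U$. In $U$, $v_k$ is bounded by \eqref{grow} and is $C/\eps_k$-Lipschitz by Corollary \ref{wlip}. By \eqref{weq} and \eqref{E0}, a function $\varphi$ touching $v_k$ or $-v_k$ from below with $|D\varphi|\le c/\eps_k$ satisfies $\PP^-(D^2\varphi)\le C(|D\varphi|+\eps_k)$.

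On balls of radius $\rho\ge C\eps_k$ we may therefore apply Lemma \ref{WH}, with $P=c\rho/\eps_k$, to the dilations of $v_k-\inf v_k$ and $\sup v_k-v_k$. The resulting decay of oscillation gives $|v_k(x)-v_k(y)|\le C(|x-y|+\eps_k)^{c}$ locally in $U$. So a subsequence of $v_k$ converges locally uniformly in $\{x_N>0\}$ to a continuous $v$. By \eqref{grow}, $v$ has the growth required in Lemma \ref{Liou}.

\emph{Step 2: the limit equation.} The functions
\[
\LL_k(q,Z)=(a_k\eps_k)^{-1}\E_k(0,p_k+\eps_kq,a_k\eps_kZ)
\]
vanish at the origin and are $(\lambda,\Lambda)$-elliptic in $Z$. On each bounded set they are $K$-Lipschitz in $q$ for large $k$, with $K$ universal. A subsequence converges locally uniformly to some $\LL$. The drift and the dependence on $x$ contribute $O(\eps_k^2)$ to \eqref{weq}, so $\LL(Dv,x_ND^2v)=0$.

We check \eqref{str}. Let $f_k=F_k(0,e_N,E)$; we may assume $f_k\to f$. Put
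\[
P=p_k+\eps_kq,\qquad M=(\kappa-1)P\otimes P+a_k\eps_kZ=(\kappa-1)a_k^2E+O(\eps_k).
\]
Replace $(q,Z)$ by $(q+te_N,Z+t'E)$, and compute modulo $O(\eps_k^2)$. The direction $\hat P$ does not change. The matrix $M$ changes by $a_k\eps_k(2(\kappa-1)t+t')E$, which is a multiple of $M$ to this order. By (F2), $F_k(0,\hat P,M)$ changes by $a_k\eps_kf_k(2(\kappa-1)t+t')$. Since $\ell_k(0)a_k^{-\gamma}=(\kappa-1)a_k^2f_k$, the term $-\ell_k(0)|P|^{-\gamma}$ changes by $a_k\eps_kf_k\gamma(\kappa-1)t$. Adding the two gives \eqref{str}.

By Lemma \ref{Liou}, $v=q\cdot x+c_0$ with $\LL(q,0)=0$. By \eqref{E0}, $H_k(0,p_k+\eps_kq)=1+o(\eps_k)$. So there are $\tilde p_k=p_k+\eps_kq+o(\eps_k)$ with $H_k(0,\tilde p_k)=1$ and
\begin{equation}\label{inter}
w_k=\tilde p_k\cdot x+\eps_kc_0+o(\eps_k)\quad\text{locally uniformly in }\{x_N>0\}.
\end{equation}

\emph{Step 3: the strip around the free boundary.} Let $U=\{|x'|<1,\ |x_N|<\delta\}$ with $\delta<1$, and let $z\in U\cap B_{1/2}$. Put
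\[
\phi^\pm=\tilde p_k\cdot x+\eps_kc_0\pm\eps_k\big(K_1|x'-z'|^2+K_2(2\delta-x_N)\big).
\]
By \eqref{trap} we can fix $K_1$, independent of $\delta$ and of $K_2>0$, so that $(\phi^-)_+\le w_k\le(\phi^+)_+$ on the side of $U$. For large $k$, the same inequalities hold on the bottom by \eqref{trap} and on the top by \eqref{inter}. By \eqref{E0} and the homogeneity of $H_k$,
\[
\mp\G_k[\phi^\pm]\ge\eps_k(cK_2-CK_1)-o(\eps_k).
\]
Fix $K_2$, independent of $\delta$, so that this is positive for large $k$. Lemma \ref{bar}, evaluated at $z$, gives
\[
\big(\tilde p_k\cdot z+\eps_k(c_0-3K_2\delta)\big)_+\le w_k(z)\le\big(\tilde p_k\cdot z+\eps_k(c_0+3K_2\delta)\big)_+ .
\]
By \eqref{trap} and \eqref{inter}, this also holds in $B_{1/2}\setminus U$. As $0\in\Gamma$, it forces $|c_0|\le3K_2\delta$. Hence $\fl(0,1/2)\le12K_2\delta\eps_k$ for large $k$, a contradiction if $\delta$ is small.
\end{proof}

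\begin{proof}[{\bf Proof of Theorem \ref{T2}}]
Let $p$ attain $\fl(y_0,r)$ and let $y\in\Gamma\cap B_{r/2}(y_0)$. Lemma \ref{ND} gives $|p\cdot(y-y_0)|\le C\eps_0r$, and $|H(y,p)-1|\le Cr_0^\sigma$. Put $r_1=2^{-J-1}r$. If $\eps_0$ and $r_0$ are small, then $Lr_1^\sigma\le\eps_1^2$ and
\[
\fl(y,2^{-i}r_1)\le2^{-i\alpha}\eps_1
\]
for $-J\le i\le0$. Since $2\alpha\le\sigma$, Lemma \ref{flat} extends this inequality inductively to all $i>0$. The optimal vectors converge geometrically to some $p_y$, and
\[
|w(x)-(p_y\cdot(x-y))_+|\le Cr^{-\alpha}|x-y|^{1+\alpha}\quad\text{in }B_{r/2}(y).
\]
This gives the expansion of $u$.

Comparing the expansions at two points gives $|p_y-p_{\bar y}|\le C(|y-\bar y|/r)^\alpha$. Near $y$, $w$ is positive where $p_y\cdot(x-y)>Cr^{-\alpha}|x-y|^{1+\alpha}$. By Lemma \ref{ND}, it vanishes where $p_y\cdot(x-y)<-Cr^{-\alpha}|x-y|^{1+\alpha}$. After adjusting the constants, these facts hold at all points of $\Gamma\cap B_{3r/4}(y_0)$. Hence $\Gamma\cap B_{cr}(y)$ is a $C^{1,\alpha}$ graph.
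\end{proof}

\section{Consequences for concave isotropic operators}\label{S5}

The optimal constant in Theorem \ref{T1} is what makes $w$ almost $\pp$-subharmonic, for a suitable $\pp$.

\begin{proof}[{\bf Proof of Theorem \ref{T3}}]
Here $H_*(x,p)=H(x,p)=|p|/a(x)$ for a positive function $a$. We work in a small neighborhood of a compact part of $\Gamma$, on which the constants may depend. Theorem \ref{T1}(b), with $r=w(y)$, shows that
\begin{equation}\label{mod}
H(x,Dw)\le1+Cw^\alpha
\end{equation}
in $\{w>0\}$, both almost everywhere and for the gradients of test functions.

\emph{Step 1: finite measure.} Let $\nu$ be a unit vector. The superdifferential of $F(\nu,\cdot)$ at $\nu\otimes\nu$ is convex and invariant under the orthogonal maps fixing $\nu$. By averaging, it contains a matrix $A_\nu=c_1(I+(\pp-2)\nu\otimes\nu)$, where $c_1>0$ and $1<\pp<\infty$ do not depend on $\nu$. By (F2), $F(\nu,M)\le\tr(A_\nu M)$, with equality at $M=\nu\otimes\nu$. So, with $\nu=\widehat{Dw}$ and for small $w>0$,
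\[
w\tr(A_\nu D^2w)\ge\ell|Dw|^{-\gamma}\big(1-H(x,Dw)^{\gamma+2}\big)-Lw|Dw|\ge-Cw^\alpha|Dw|^2 .
\]
Indeed, the middle expression is non-negative if $H\le1/2$, and otherwise we use \eqref{mod}.

It follows that $v=w+w^{1+\alpha/2}$ satisfies $\Delta_\pp v\ge0$ near $\Gamma$, for test functions with non-zero gradient. No such function touches $v$ from above at a zero of $v$. By \cite{JLM}, a continuous function with this property is a weak subsolution. Thus $\mathfrak m=\Delta_\pp v$ is a non-negative Radon measure.

We claim that $\mathfrak m(B_r(y))\ge cr^{N-1}$ for $y\in\Gamma$ and small $r$. Otherwise there are equi-Lipschitz rescalings $v_k\to v_\infty$ in $B_1$ whose measures tend to zero. Testing with cut-offs of $v_k-v_\infty$ shows that the gradients converge in $L^\pp_{\rm loc}$. So $v_\infty\ge0$ is $\pp$-harmonic and vanishes at $0$. Hence $v_\infty\equiv0$, contrary to Lemma \ref{ND}. The claim and the Vitali covering lemma show that $\HH(\Gamma)$ is locally finite.

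\emph{Step 2: the criterion.} Let $y=0$, $\Pi=\{x_N<0\}$ and $a=a(0)$. Along a suitable sequence $r\to0$, the rescalings $w^r$ converge uniformly in $B_1$ to a function $W$ that vanishes on $\Pi\cap B_1$ and solves the frozen equation in $\{W>0\}$. By \eqref{mod}, $W\le a(x_N)_+$.

Let $V=ax_N-W\ge0$ in $B_1^+$. Near a zero of $V$, a function touching $V$ from below with small gradient satisfies $\PP^-(D^2\varphi)\le C|D\varphi|$. Lemma \ref{WH}, applied to a truncation of $V$ on a small ball, shows that $\{V=0\}$ is open. So either $V\equiv0$, and then $0$ is regular, or $V>0$ in $B_1^+$.

In the second case, let $U=\{|x'|<\frac12,\ |x_N|<\frac1{4K}\}$ and
\[
\phi=ax_N+\eps\big(4|x'|^2-\tfrac12-Kx_N\big).
\]
Take $K$ large, then $\eps$ small, then $r$ small. By \eqref{E0}, $\phi$ is a strict supersolution of the equation for $w^r$. We have $\phi>W$ on the top of $U$, and $\phi\ge ax_N+\eps/4$ on its side. By Lemma \ref{ND}, $w^r=0$ in $\overline U\cap\{ax_N\le-\eps/8\}$. Hence $w^r\le\phi_+$ on $\partial U$. Lemma \ref{bar} gives $w^r=0$ near the origin, contradicting $0\in\Gamma$.

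\emph{Step 3: almost every point.} By Step 1, $\{u>0\}$ has locally finite perimeter. So $\HH$-almost every point belongs to its reduced boundary, or is a point of density $0$ or $1$ \cite[Theorem 3.61 and Proposition 3.62]{AFP}. Points of the reduced boundary are regular by Step 2. Density $0$ is excluded on $\Gamma$ by Lemma \ref{ND} and Corollary \ref{wlip}.
\end{proof}

\section{A generic regularity result: Proof of Theorem \ref{T4}}\label{S6}

Fix $0<t_1<t_2$ and consider $t\in[t_1,t_2]$. Constants may now depend also on $\Omega,g,t_1,t_2$ and the Lipschitz constant of $\bb$. Put $w_t=u_t^{1/\kappa}$.

By Lemma \ref{touch}, $u_t\le\max g+t_2$. Hence $|F(x,\widehat{Du_t},D^2u_t)|\le C|Du_t|$ wherever $|Du_t|\ge1$. The usual barriers $g+t\pm K'(1-e^{-K\dist(x,\partial\Omega)})$ in a boundary strip give $|u_t(x)-u_t(\xi)|\le C|x-\xi|$ for $\xi\in\partial\Omega$. Apply Lemma \ref{lip} to $(u_t(x+\rho\,\cdot)-u_t(x))/\rho$, with $\rho=\frac12\min\{1,\dist(x,\partial\Omega)\}$. It shows that the $u_t$ are equi-Lipschitz on $\overline\Omega$. In particular $u_t\ge t_1/2$ in a fixed boundary strip. By Corollary \ref{wlip}, the $w_t$ are also equi-Lipschitz on $\overline\Omega$.

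\begin{lemma}[{\bf Linear separation}]\label{sep}
There are $c,\tau_0>0$ such that, if $t_1\le t<t+\tau\le t_2$ and $\tau\le\tau_0$, then
\begin{enumerate}
\item[\rm(i)] $w_{t+\tau}(y)\ge w_t(x)$ whenever $|x-y|\le c\tau$;
\item[\rm(ii)] $w_{t+\tau}\ge w_t+c\tau$ in $\{w_t>0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $u,w$ for $u_t,w_t$, and $\tilde u,\tilde w$ for $u_{t+\tau},w_{t+\tau}$. Let $\rho=\tau/K_2$ and $\omega=1+K_1\rho$. We choose $K_1$ large, then $K_2$ large, then $\tau_0$ small, so that in particular $\omega\le2$. If $|x-y|\le C\rho$ and one of $x,y$ lies on $\partial\Omega$, then
\begin{equation}\label{bdry}
\tilde u(y)-\omega^\kappa u(x)\ge\tau-C(1+K_1)\rho\ge\rho.
\end{equation}

\emph{Step 1.} We claim that
\begin{equation}\label{s1}
\omega^\kappa u(x)-\tilde u(y)-\rho\big(|x-y|/\rho-1\big)_+^d\le0\quad\text{on }\overline\Omega\times\overline\Omega.
\end{equation}
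Let $(x,y)$ be a positive maximum, so that $u(x)>0$, and let $s=|x-y|$. Comparison with the pair $(y,y)$ gives $(s/\rho-1)_+^d\le Cs/\rho$, hence $s\le C\rho$. By \eqref{bdry} both points are interior, and $s>\rho$ by Lemma \ref{touch}.

The common gradient $p$ has length $d(s/\rho-1)^{d-1}>0$. Also $|p|\le Cu(x)^{1-1/\kappa}$, because $w$ is Lipschitz. Inequality \eqref{XY} holds with $A=C|p|^{1-1/(d-1)}/\rho$ and $B=0$. Subtract the two equations and apply Lemma \ref{mat}(ii) with $\theta=Ls$. Since $\tilde u(y)<\omega^\kappa u(x)$, we get
\[
\big(\omega^\kappa u(x)\big)^\mu\big(\omega^{\gamma+2}\lambda_0(x)-\lambda_0(y)\big)\le C\rho|p|^{\gamma+1-\frac1{d-1}}\le C\rho\,u(x)^\mu .
\]
The last step uses $(1-\frac1\kappa)(\gamma+1)=\mu+\frac1\kappa$ and $d>\kappa$. The left side is at least $(cK_1-C)\rho\,u(x)^\mu$, and $c,C$ do not depend on $K_1$. For $K_1$ large this is a contradiction. So \eqref{s1} holds. It gives $\omega w(x)\le\tilde w(y)$ for $|x-y|\le\rho$, and hence (i).

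\emph{Step 2.} For (ii) it suffices to show that, for a small fixed $\eps>0$,
\[
\omega w(x)-\tilde w(y)-\eps\rho\big(2|x-y|/\rho\big)^d<-\eps\rho
\]
whenever $x\in\overline{\{w>0\}}$, $y\in\overline\Omega$ and $|x-y|\le\rho$. Suppose this fails at a maximum point $(x,y)$. Put $s=|x-y|$, $w_1=\omega w(x)$ and $w_2=\tilde w(y)$. By Step 1, $s\le\rho/2$ and $0\le w_2-w_1\le\eps\rho$. By \eqref{bdry}, both points lie in $\Omega$.

If $w(x)=0$, then Lemma \ref{ND} and Step 1 give $c\rho\le\sup_{B_{\rho/2}(x)}w\le w_2\le\eps\rho$, which is false. So $w(x)>0$, and the maximum is an unconstrained local one. Lemma \ref{touch} gives $s>0$.

The common gradient satisfies $0<|p|\le C\eps$, and \eqref{XY} holds with $A=C|p|/s$ and $B=0$. The function $\omega w$ solves \eqref{weq} with $\omega^{\gamma+2}\ell$ in place of $\ell$. Divide the two equations by $w_1$ and $w_2$, and apply Lemma \ref{mat}(ii) with $Q=(\kappa-1)p\otimes p/w_1$ and $\theta=Ls$. After multiplying by $|p|^\gamma$, we get
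\[
\frac{\omega^{\gamma+2}\ell(x)-\ell(y)}{w_1}+\ell(y)\Big(\frac1{w_1}-\frac1{w_2}\Big)\le C|p|^{\gamma+1}\Big(\frac\rho{w_1}+\frac1{w_1}-\frac1{w_2}\Big).
\]
For $K_1$ large the first numerator is at least $\rho$. Since $\gamma+1>0$, the inequality is false for $\eps$ small.
\end{proof}

The next lemma will be applied to a blow-up of the whole family.

\begin{lemma}[{\bf Families with planar free boundaries}]\label{rigid}
Fix $x_0$, and let $a>0$ satisfy $H(x_0,ae_N)=1$. Let $W_t$, $t\in\mathbb Q$, be equi-Lipschitz functions on $\R^N$ that solve $\E(x_0,DW_t,W_tD^2W_t)=0$ in $\{W_t>0\}$. Suppose that, for some $c_0\in(0,1]$ and all rational $t$ and $\tau>0$,
\begin{enumerate}
\item[\rm(a)] $c_0(x_N+t)_+\le W_t\le c_0^{-1}(x_N+t)_+$;
\item[\rm(b)] $W_{t+\tau}(y)\ge W_t(x)$ whenever $|x-y|\le c_0\tau$;
\item[\rm(c)] $W_{t+\tau}\ge W_t+c_0\tau$ in $\{W_t>0\}$.
\end{enumerate}
Then for every $\eps>0$ there are rationals $t<t'$ and a ball $B_R(\xi)$, with $\xi_N=-t$, in which $W_t$ and $W_{t'}$ both differ from $a(x_N+t)_+$ by at most $\eps R$.
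\end{lemma}

\begin{proof}
We omit $x_0$ from the notation. Constants may depend on $c_0$ and on the Lipschitz bound.

\emph{Step 1: an extremal sequence.} For $0<\delta<1$, let $\varrho(\delta)$ be the supremum of the numbers $\varrho$ such that
\[
W_{t+\tau}(y)\ge W_t(x)\quad\text{whenever }0<\tau\le\delta(x_N+t)\text{ and }|x-y|\le\varrho\tau.
\]
The function $\varrho(\delta)$ is non-increasing, and $\varrho(\delta)\ge c_0$ by (b). Also $\varrho(\delta)\le1$. Indeed, suppose some $\varrho\in(1,2]$ were admissible. Repeated steps $(x,t)\mapsto(x-\varrho\tau e_N,t+\tau)$ would then drive $x_N+t$ to $0$ without decreasing $W_t(x)$, contrary to (a). Let $\varrho_*=\lim_{\delta\to0}\varrho(\delta)$.

Since $\varrho_*+1/k>\varrho(k^{-2})$, there are $t_k,\tau_k,x_k,y_k$ such that, with $R_k=(x_k)_N+t_k$,
\[
0<\tau_k\le k^{-2}R_k,\qquad|x_k-y_k|\le(\varrho_*+1/k)\tau_k,\qquad W_{t_k+\tau_k}(y_k)<W_{t_k}(x_k).
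\]
Put $\xi_k=x_k-R_ke_N$, $\rho_k=\varrho(1/k)\tau_k/R_k\to0$, and
\[
w_k=R_k^{-1}W_{t_k}(\xi_k+R_k\,\cdot),\qquad\tilde w_k=R_k^{-1}W_{t_k+\tau_k}(\xi_k+R_k\,\cdot).
\]
We have
\begin{equation}\label{cone}
\tilde w_k(y)\ge w_k(x)+c_0(\rho_k-|x-y|)\quad\text{if }x_N\ge1/k\text{ and }|x-y|\le\rho_k.
\end{equation}
To see this when $|x-y|<\rho_k$, use the definition of $\varrho(1/k)$ with a rational increment just above $R_k|x-y|/\varrho(1/k)$, and use (c) for the rest of $\tau_k$. The case of equality follows by continuity.

Write the rescaled point $y_k$ as $\bar y_k=e_N-\rho_kz_k$. Then $\tilde w_k(\bar y_k)<w_k(\bar y_k+\rho_kz_k)$. So $1<|z_k|\le1+o(1)$, and we may assume $z_k\to e$ with $|e|=1$.

Let $\mathcal B=\overline B_{1/2}(e/2)$ and $\Phi(z)=\frac{c_0}2(|z-e/2|-\frac12)$. Define
\[
\Delta_k(y,z)=\frac{\tilde w_k(y)-w_k(y+\rho_kz)}{\rho_k},\qquad V_k(y)=\min_{z\in\mathcal B}\big\{\Delta_k(y,z)+\Phi(z)\big\}.
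\]
Fix $U\Subset\{x_N>0\}$ and let $k$ be large. For $y\in U$ and $z\in\mathcal B$, \eqref{cone} gives $\Delta_k\ge c_0(1-|z|)\ge-2\Phi(z)$. Moreover $|z-e|^2\le2(1-|z|)$ on $\mathcal B$. So every minimizer $z$ satisfies
\begin{equation}\label{minz}
\tfrac{c_0}2|z-e|^2\le\Delta_k(y,z)\le2V_k(y).
\end{equation}
In particular $V_k\ge0$ in $U$. On the other hand,
\begin{equation}\label{small}
V_k(\bar y_k)\le\Delta_k(\bar y_k,e)\le C|z_k-e|\to0.
\end{equation}

\emph{Step 2: a differential inequality for $V_k$.} We drop the index $k$ and let constants depend on $U$. Suppose that $\varphi$ touches $V$ from below at $y_0\in U$, with $V(y_0)<c_0/64$ and $\rho|D\varphi(y_0)|\le c$ for a small $c$. We claim that
\begin{equation}\label{Vineq}
\PP^-(D^2\varphi)\le C\big(|D\varphi|^2+|D\varphi|+V\big)\quad\text{at }y_0.
\end{equation}
We may assume that the contact is strict and that $\PP^-(D^2\varphi(y_0))>0$. Let $\Phi_j(z)=\Phi(z)+j(|z-e/2|-\frac12)_+^3$. For $y$ near $y_0$ and $|x-y|\le2\rho$, maximize
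\[
w(x)-\big(\tilde w(y)-\rho\varphi(y)\big)-\rho\,\Phi_j\big((x-y)/\rho\big).
\]
As $j\to\infty$ along a subsequence, $y\to y_0$ and $z=(x-y)/\rho$ tends to a minimizer for $V(y_0)$. By \eqref{minz}, $|z-e/2|>1/4$ for large $j$.

So $p=D\Phi_j(z)$ is defined, and $c_0/2\le|p|\le C$, the upper bound holding because $w$ is Lipschitz. Let $\nu=\hat p$ and $q=p+\rho D\varphi(y)$. The theorem on sums gives $(p,X)\in\overline J^{2,+}w(x)$ and $(q,Y+\rho D^2\varphi(y))\in\overline J^{2,-}\tilde w(y)$. On $\nu^\perp$, $D^2\Phi_j(z)$ is $|p|/|z-e/2|$ times the identity. Hence \eqref{XY} holds for $\xi-\xi'\perp\nu$ with $A=C/\rho$ and $B=0$, uniformly in $j$.

The quantities $Q=(\kappa-1)p\otimes p/w(x)$ and $\Xi=\ell|p|^{-\gamma}/w(x)$ are bounded, and $\tilde w(y)-w(x)=\rho\Delta(y,z)$. The two equations therefore give
\begin{equation}\label{two}
\begin{aligned}
F(\nu,X+Q)&\ge\Xi,\\
F(\hat q,Y+Q)+\rho\PP^-(D^2\varphi)&\le\Xi+C\rho\big(|D\varphi|+|\Delta(y,z)|\big).
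\end{aligned}
\end{equation}
In particular $\PP^-(Y)\le C$ and $\PP^+(Y)\ge\PP^+(X)\ge-C$. These two bounds control $\langle Y\nu,\nu\rangle$ by the other entries of $Y$. With Lemma \ref{mat}(i) we obtain, for $0<\tau\le1$,
\[
\|Y\|\le C\Big(1+\max_{\zeta\perp\nu,\,|\zeta|=1}|Y\zeta|\Big)\le C\Big(1+\frac{\|X-Y\|}\tau+\frac\tau\rho\Big).
\]
Let $\theta=L|\nu-\hat q|\le C\rho|D\varphi|$. If $\theta>0$, take $\tau$ to be a large fixed multiple of $\theta$, which is allowed when $c$ is small. In all cases
\[
F(\nu,X+Q)-F(\hat q,Y+Q)\le-\lambda\|X-Y\|+\theta(\|Y\|+C)\le C\big(\theta+\theta^2/\rho\big).
\]
Insert this in \eqref{two}, divide by $\rho$, let $j\to\infty$ and use \eqref{minz}. This proves \eqref{Vineq}.

\emph{Step 3: the limit is a half-space solution.} Let $\hat V_k=1-\exp(-K\min\{V_k,c_0/64\})$. For $K$ large, this change of variable removes the quadratic term in \eqref{Vineq}. Thus $\hat V_k$ satisfies the hypotheses of Lemma \ref{WH} on balls in $U$, with $P=c/\rho_k$, $f_0=0$ and constants independent of $k$. By \eqref{small} and a chain of balls, $V_k\to0$ in measure on compact subsets of $\{x_N>0\}$.

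Pass to a subsequence along which $w_k\to w_\infty$ locally uniformly in $\R^N$. For $|\zeta|\le1$, \eqref{cone} and \eqref{minz} give
\[
w_k(y+\rho_k\zeta)\le\tilde w_k(y)\le w_k(y+\rho_ke)+C\rho_k\big(V_k(y)+V_k(y)^{1/2}\big).
\]
With (a) and the Lipschitz bound, this shows that $\tilde w_k\to w_\infty$ as well. It also shows that the positive parts of the bounded quotients $\rho_k^{-1}(w_k(y+\rho_k\zeta)-w_k(y+\rho_ke))$ tend to $0$ in measure. Passing to the limit in distributions, we get $Dw_\infty\cdot\zeta\le Dw_\infty\cdot e$ almost everywhere in $\{x_N>0\}$, for every $|\zeta|\le1$. That is, $Dw_\infty=|Dw_\infty|e$.

So, in the half-space, $w_\infty$ is a non-decreasing function of $x\cdot e$. It is comparable to $x_N$ by (a), which forces $e=e_N$. Write $w_\infty^\kappa=\psi(x_N)$. By stability, $\psi$ solves the frozen equation on $(0,\infty)$ for test functions with non-zero slope. No non-constant affine function can touch $\psi$ from above, so $\psi$ is convex. Its slopes on $(0,\infty)$ are then positive. Hence $\psi$ is a classical solution of
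\[
F(e_N,E)(\psi')^\gamma\psi''=\lambda_0\psi^\mu,\qquad\psi(0)=\psi'(0)=0.
\]
Multiplying by $\psi'$ and integrating gives $\psi=(ax_N)^\kappa$. The lemma follows with $t=t_k$, $t'=t_k+\tau_k$ and the ball $B_{R_k}(\xi_k)$, for $k$ large.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T4}}]
Let $T(x)=\inf\{t\in[t_1,t_2]:u_t(x)>0\}$, with $T(x)=t_2$ if there is no such $t$. By Lemma \ref{sep}, $u_t$ is non-decreasing in $t$, $T$ is locally Lipschitz with $|DT|\le C$, and
\begin{equation}\label{arr}
w_t\ge c(t-T)_+,\qquad w_t=0\ \text{ on }\{T>t\}.
\end{equation}
Hence $\Gamma(u_t)\subset\{T=t\}$ for $t\in(t_1,t_2)$. By the coarea formula, $\HH(\Gamma(u_t))<\infty$ for almost every such $t$.

Let $S=\bigcup_{t_1<t<t_2}\Sigma(u_t)$. Let $x_0\in S$ be a point where $T$ is differentiable and $DT(x_0)\ne0$. We show that $x_0$ is not a point of outer density of $S$. Rotate so that $DT(x_0)=-\vartheta e_N$ with $\vartheta>0$. Put $t_0=T(x_0)$ and
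\[
w^r_t(x)=\frac{w_{t_0+r\vartheta t}(x_0+rx)}r,\qquad T^r(x)=\frac{T(x_0+rx)-t_0}{r\vartheta}.
\]
Then $T^r\to-x_N$ locally uniformly as $r\to0$. Along a sequence $r\to0$, $w_t^r\to W_t$ locally uniformly for every $t\in\mathbb Q$. By \eqref{arr}, Lemma \ref{sep} and stability, the family $W_t$ satisfies the hypotheses of Lemma \ref{rigid}.

Take $t<t'$ and $B_R(\xi)$ from that lemma, with $\eps=\eps_0/2$. For every real $t''\in[t,t']$ we have $w_t^r\le w^r_{t''}\le w^r_{t'}$. So, for all small $r$ in the sequence, each of the solutions $u_{t_0+r\vartheta t''}$ satisfies the hypothesis of Theorem \ref{T2} in $B_{rR}(x_0+r\xi)$.

Fix a closed ball $B\subset B_{R/2}(\xi)\cap\{t<-x_N<t'\}$. For small $r$ we have $t<T^r<t'$ on $B$. A point $x$ can lie on $\Gamma(u_s)$, $t_1<s<t_2$, only for $s=T(x)$. Hence every such free boundary point in $x_0+rB$ is regular. Thus $S\cap(x_0+rB)=\emptyset$ along a sequence $r\to0$, as required.

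Almost every point of an arbitrary set is a point of outer density of that set. By Rademacher's theorem we conclude that $DT=0$ almost everywhere on $S$. So $S$ lies in a Borel set $Z$ with $\int_Z|DT|=0$. The coarea formula gives $\HH(Z\cap\{T=t\})=0$, and hence $\HH(\Sigma(u_t))=0$, for almost every $t\in(t_1,t_2)$. Since $t_1$ and $t_2$ are arbitrary, the proof is complete.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ADS} C. Alcantara, J.V. da Silva and G. S\'a, \emph{Geometric regularity estimates for quasi-linear elliptic models in non-divergence form with strong absorption}, arXiv:2503.21899.

\bibitem{AP} H.W. Alt and D. Phillips, \emph{A free boundary problem for semilinear elliptic equations}, J. Reine Angew. Math. 368 (1986).

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford Univ. Press, 2000.

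\bibitem{An} J. Andersson, \emph{Almost everywhere regularity for the free boundary of the normalized $p$-harmonic obstacle problem $p>2$}, arXiv:1611.04397.

\bibitem{BDHS} J. da Silva Bessa, J.V. da Silva, Y. Hu and M. Soares, \emph{A fully nonlinear two-phase Alt--Phillips problem with gradient nonlinearities}, arXiv:2609.23216.

\bibitem{BD} I. Birindelli and F. Demengel, \emph{Comparison principle and Liouville type results for singular fully nonlinear operators}, Ann. Fac. Sci. Toulouse Math. 13 (2004).

\bibitem{Ca} L. Caffarelli, \emph{A Harnack inequality approach to the regularity of free boundaries. I}, Rev. Mat. Iberoamericana 3 (1987).

\bibitem{CC} L. Caffarelli and X. Cabr\'e, \emph{Fully Nonlinear Elliptic Equations}, Amer. Math. Soc., 1995.

\bibitem{CRS} L. Caffarelli, J.-M. Roquejoffre and O. Savin, \emph{Nonlocal minimal surfaces}, Comm. Pure Appl. Math. 63 (2010).

\bibitem{CLRT} S. Challal, A. Lyaghfouri, J.F. Rodrigues and R. Teymurazyan, \emph{On the regularity of the free boundary for quasilinear obstacle problems}, arXiv:1206.6641.

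\bibitem{CIL} M. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992).

\bibitem{DLR} J.V. da Silva, R.A. Leit\~ao and G.C. Ricarte, \emph{Geometric regularity estimates for fully nonlinear elliptic equations with free boundaries}, Math. Nachr. 294 (2021).

\bibitem{DR} J.V. da Silva and G.C. Ricarte, \emph{Geometric gradient estimates for fully nonlinear models with non-homogeneous degeneracy and applications}, arXiv:2005.05963.

\bibitem{DSa} J.V. da Silva and A. Salort, \emph{Sharp regularity estimates for quasi-linear elliptic dead core problems and applications}, arXiv:2501.13063.

\bibitem{De} D. De Silva, \emph{Free boundary regularity for a problem with right hand side}, Interfaces Free Bound. 13 (2011).

\bibitem{DS} D. De Silva and O. Savin, \emph{On certain degenerate one-phase free boundary problems}, SIAM J. Math. Anal. 53 (2021); arXiv:1912.06551.

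\bibitem{FY} X. Fern\'andez-Real and H. Yu, \emph{Generic properties in free boundary problems}, arXiv:2308.13209.

\bibitem{FRS} A. Figalli, X. Ros-Oton and J. Serra, \emph{Generic regularity of free boundaries for the obstacle problem}, Publ. Math. IH\'ES 132 (2020).

\bibitem{Gi} E. Giusti, \emph{Direct Methods in the Calculus of Variations}, World Scientific, 2003.

\bibitem{IS} C. Imbert and L. Silvestre, \emph{Estimates on elliptic equations that hold only where the gradient is large}, J. Eur. Math. Soc. 18 (2016).

\bibitem{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990).

\bibitem{JLM} P. Juutinen, P. Lindqvist and J. Manfredi, \emph{On the equivalence of viscosity solutions and weak solutions for a quasi-linear equation}, SIAM J. Math. Anal. 33 (2001).

\bibitem{KS} S. Koike and A. \'Swi\c{e}ch, \emph{Weak Harnack inequality for fully nonlinear uniformly elliptic PDE with unbounded ingredients}, J. Math. Soc. Japan 61 (2009).

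\bibitem{Mo} R. Monneau, \emph{On the number of singularities for the obstacle problem in two dimensions}, J. Geom. Anal. 13 (2003).

\bibitem{Te} E.V. Teixeira, \emph{Regularity for the fully nonlinear dead-core problem}, Math. Ann. 364 (2016).

\bibitem{WY} Y. Wu and H. Yu, \emph{On the fully nonlinear Alt--Phillips equation}, Int. Math. Res. Not. 2022, no. 11, 8540--8570.

\bibitem{Za} A. Zahl, \emph{Free boundary regularity for non-convex fully nonlinear Alt--Phillips problems}, arXiv:2608.01508.

\end{thebibliography}
\end{document}
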